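\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\D}{\mathsf D}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\ird}[1]{\int_{\R^d}{#1}\,dx}
\newcommand{\irad}[1]{\int_0^\infty{#1}\,d\nu}
\newcommand{\nrm}[2]{\left\|{#1}\right\|_{#2}}

\title{A short proof of the sharp spectral gap for the\\
Poisson--Nernst--Planck system with harmonic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.~Li proved that the linearized Poisson--Nernst--Planck system in $\R^d$, $d=2$ or $3$, with confinement $\frac\mu2\,|x|^2$, has spectral gap $\mu$ for every mass, that only the translation modes are extremal, and that $e^{-2\mu t}$ is the optimal rate of convergence for the nonlinear system. We give a simpler proof of all three statements. The stationary density $\rho=e^{-V}$ satisfies $\Delta V+\rho=d\,\mu$, and both terms on the left are positive. We split the linearized chemical potential in the same proportions and estimate the two pieces by the Cauchy--Schwarz inequality and Fubini's theorem. This gives the gap and the equality case together. The nonlinear rate then follows without $\rL^\infty$ bounds on the density or compactness arguments.
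\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model}

Fix $d\in\{2,3\}$, $\mu>0$, $M>0$, and let $\phi(x)=\frac\mu2\,|x|^2$. A density $n\ge0$ of like charges, with total mass $M$, diffusing in the trap $\phi$, obeys the \emph{Poisson--Nernst--Planck system}
\begin{equation}\label{PNP}
\partial_tn=\nabla\cdot J\,,\qquad J=\nabla n+n\,\nabla(c+\phi)\,,\qquad c=G_d*n\,,\qquad x\in\R^d\,,\;t>0\,.
\end{equation}
Here $G_2(x)=-\frac1{2\pi}\log|x|$ and $G_3(x)=\frac1{4\pi|x|}$, so that $-\Delta c=n$.

\emph{Free energy and stationary state.} The free energy and its dissipation are
\[
\mathcal F[n]:=\ird{n\,\big(\log n+\phi+\tfrac12\,c\big)}\,,\qquad
\mathcal I[n]:=\ird{n\,|\nabla(\log n+c+\phi)|^2}\,.
\]
The stationary state $n_\infty$ is the unique minimizer of $\mathcal F$ with mass $M$. For its existence and uniqueness, which are classical and belong to the setting of the problem, see~\cite{Dolbeault,AS}. We denote it by $\rho$. It is radial, by uniqueness, and its Euler--Lagrange equation is
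\begin{equation}\label{PB}
\rho=e^{-V}\,,\qquad V=\phi+c_\infty+\mathrm{const}\,,\qquad c_\infty=G_d*\rho\,.
\end{equation}

\emph{Quadratic forms.} Let $\rH^1(\rho)$ be the space of functions which belong to $\rL^2(\rho):=\rL^2(\R^d,\rho\,dx)$ together with their gradient, and let $\cA:=\{f\in\rL^2(\rho):\ird{f\,\rho}=0\}$. With $f\in\cA$ we associate
\[
h:=f\,\rho\,,\qquad G:=G_d*h\,,\qquad u=u_f:=f+G\,.
\]
Expanding $2\,\mathcal F$ and $\mathcal I$ to second order at $\rho$ produces the forms
\[
Q_1[f]:=\ird{\rho\,f^2}+\ird{|\nabla G|^2}\,,\qquad Q_2[f]:=\ird{\rho\,|\nabla u|^2}\in[0,+\infty]\,.
\]
The \emph{spectral gap} $\mathcal C_\star$ is the infimum of $Q_2/Q_1$ on $\cA\setminus\{0\}$.

\emph{Solutions.} By a solution of~\eqref{PNP} we mean a distributional solution $n=\rho\,(1+f)\ge0$ such that $f\in C([0,\infty);\cA)\cap\rL^2_{\rm loc}([0,\infty);\rH^1(\rho))$ and
\begin{equation}\label{FEI}
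\mathcal F[n(t)]+\int_s^t\mathcal I[n(\tau)]\,d\tau\le\mathcal F[n(s)]\qquad\forall\,0\le s\le t\,.
\end{equation}
This class contains all the solutions in the sense of~\cite[Definition~2.8]{Li} whose initial datum has mass $M$ and belongs to $\rL^2(\rho^{-1}dx)$.

\subsection{Main results}

Our purpose is to give a short proof of the main result of~\cite{Li}, which is Theorem~1.3 there.

\begin{thm}[Li]\label{Thm:Main}
Let $d=2$ or $3$, $\mu>0$ and $M>0$.
\begin{enumerate}[label=(\roman*)]
\item Every $f\in\cA$ satisfies $Q_2[f]\ge\mu\,Q_1[f]$. Equality holds exactly on the span of the translation modes $\partial_{x_i}\rho/\rho$, $i=1,\dots,d$. In particular, $\mathcal C_\star=\mu$.
\item For every solution $n$ of~\eqref{PNP}, there is a constant $C$ such that
\[
\ird{|n(t,\cdot)-\rho|^2\,\rho^{-1}}\le C\,e^{-2\mu t}\qquad\forall\,t\ge0\,.
\]
The exponent $2\,\mu$ cannot be increased.
\end{enumerate}
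\end{thm}

We deduce it from the following inequality of Poincar\'e type, which contains no non-local term.

\begin{prop}[Splitting]\label{Prop:Split}
For every $u\in\rH^1(\rho)$, there is a function $\psi\in\rH^1(\rho)$ such that
\begin{equation}\label{Split}
\ird{\rho\,(u-\psi)^2}+\ird{|\nabla\psi|^2}\le\frac1\mu\ird{\rho\,|\nabla u|^2}\,,
\end{equation}
with strict inequality unless $u$ is affine.
\end{prop}

\subsection{Strategy of proof}

The form $Q_1$ is the sum of an entropic and an electrostatic term. For $u=u_f$, any way of writing $u=(u-\psi)+\psi$ bounds $Q_1[f]$ by the left-hand side of~\eqref{Split}. This is Dirichlet's principle, and it reduces Part~(i) to the choice of one trial function. The choice is suggested by the Laplacian of~\eqref{PB},
\begin{equation}\label{Key}
\Delta V+\rho=d\,\mu\,.
\end{equation}
We give the fraction $\rho/(d\mu)$ of a suitable radial derivative of $u$ to $\psi$, and the remaining fraction $\Delta V/(d\mu)$ to $u-\psi$. The costs of the two pieces then add up by a second use of~\eqref{Key}.

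The proof in~\cite{Li} constructs fluxes from vector spherical harmonics for compactly supported perturbations. It estimates them by two different ground state transforms and concludes by approximation. The equality case is then derived from a separate theorem on the second spectral gap. In our proof, one elementary Hardy inequality covers all angular degrees, and the potential $G$ is never expanded. Since the argument applies directly to any $u\in\rH^1(\rho)$, the equality case can be read off from it.

For Part~(ii), we control the nonlinear term by $\nrm{\nabla G}{\rL^3}$ instead of $\nrm{\nabla G}{\rL^\infty}$. An $\rL^2$ bound on $n$ and the free energy inequality suffice to show that this norm decays exponentially. This removes the $\rL^p$ and $\rL^\infty$ estimates, the De Giorgi--Nash--Moser theory, the compactness argument and the bootstrap on the rate which are used in~\cite{Li}.

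\subsection{Related results}

The closest work is~\cite{Li}, whose functional framework comes from the study of the Keller--Segel model by Campos and Dolbeault~\cite{CD}. Our use of a trial function is dual to the flux criterion of~\cite{Li}. The operator $\D$ of Section~\ref{Sec:Split} and the integrated form of~\eqref{D1} appear in~\cite[Lemma~3.8]{Li}, where they are applied to $G$. They can be seen as an instance of Hadamard's variational formula; compare~\cite{HN}. We also take from~\cite{Li} the bound $\rho<d\,\mu$, the Fourier estimate of $\nabla G$, the computations on translations and, for the evolution problem, the two energy identities and the comparison with a time-dependent Gibbs state. All of these are proved again below. Lemma~\ref{Lem:Hardy} is the classical argument for weighted Hardy inequalities, see~\cite{Muckenhoupt}. Its case $\sigma=w$ gives the one-dimensional Brascamp--Lieb inequality~\cite{BL}.

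For planar Coulomb gases of $N$ particles, sharp Poincar\'e inequalities for symmetric observables, with the center of mass as an extremal, were obtained by Suzuki~\cite{Suzuki}, Chafa\"\i~\cite{Chafai} and Rosenzweig~\cite{Rosenzweig} from $\bar\partial$ estimates. There is an analogy with our argument: if $d=2$, then $\D$ is the Cauchy--Riemann operator on one Fourier mode, and~\eqref{aBound} is a special case of H\"ormander's estimate~\cite{Hormander}. For $d\ge3$, a gap which is uniform in $N$ is proved at weak coupling in~\cite{BM}. We do not use these results.

\subsection{Outline}

Section~\ref{Sec:Prelim} contains two preliminary lemmas. Proposition~\ref{Prop:Split} and Part~(i) of Theorem~\ref{Thm:Main} are proved in Section~\ref{Sec:Gap}, and Part~(ii) in Section~\ref{Sec:Time}.

\section{The stationary solution and the Coulomb potential}\label{Sec:Prelim}

\subsection{Log-concavity of the stationary solution}

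Since $G_d(x-y)\ge-\log(1+|x|)-\log(1+|y|)$ and $\rho\,\phi\in\rL^1$, Equation~\eqref{PB} gives $\rho\le C\,e^{-\mu|x|^2/4}$. Hence $\nabla c_\infty$ is bounded, $|\nabla V|\le C\,(1+|x|)$, and $V$ is smooth by elliptic regularity. Primes denote derivatives with respect to $r=|x|$.

\begin{lem}\label{Lem:V}
There is a constant $\delta>0$ such that $\delta\le V'/r\le\Delta V/d\le V''$ for all $r>0$. In particular, $\nabla^2V\ge\delta\,\mathrm{Id}$.
\end{lem}
\begin{proof}
At a maximum point of $\rho$ we have $\Delta V\ge0$, so $\rho\le d\,\mu$ everywhere by~\eqref{Key}. Thus $W:=V+\log(d\,\mu)$ is nonnegative, and $\Delta W=d\,\mu\,(1-e^{-W})\le d\,\mu\,W$. As $W\not\equiv0$, the strong maximum principle gives $W>0$, that is, $\Delta V>0$. The formula
\[
\frac{V'(r)}r=\int_0^1\Delta V(s\,r)\,s^{d-1}\,ds
\]
shows that $V$ is increasing, and so is $\Delta V=d\,\mu-e^{-V}$. The same formula then yields $\delta\le V'/r\le\Delta V/d$ with $\delta:=\Delta V(0)/d$. Finally, $V''=\Delta V-(d-1)\,V'/r\ge\Delta V/d$.
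\end{proof}

\subsection{The potential of a perturbation}

\begin{lem}\label{Lem:G}
For every $f\in\cA$,
\begin{equation}\label{GBound}
\nrm G{\rL^\infty}+\nrm{\nabla G}{\rL^2}+\nrm{\nabla G}{\rL^6}\le C\,\big(\nrm{x\,h}{\rL^1}+\nrm h{\rL^2}\big)\le C'\,\nrm f{\rL^2(\rho)}\,.
\end{equation}
Moreover, if $\psi\in\rL^2(\rho)$ and $\nabla\psi\in\rL^2(\R^d)$, then
\begin{equation}\label{Green}
\ird{h\,\psi}=\ird{\nabla G\cdot\nabla\psi}\,.
\end{equation}
In particular, $Q_1[f]=\ird{h\,u}$.
\end{lem}
\begin{proof}
The second inequality in~\eqref{GBound} holds because $\rho$ is bounded and has a finite second moment. As $\ird h=0$, we have $|\hat h(\xi)|\le|\xi|\,\nrm{x\,h}{\rL^1}$. We use this for $|\xi|<1$, and $\hat h\in\rL^2$ for $|\xi|\ge1$. Since $d\in\{2,3\}$, this bounds $\hat G=\hat h/|\xi|^2$ in $\rL^1$ and $\nabla G$ in $\rH^1(\R^d)\subset\rL^6(\R^d)$, which proves~\eqref{GBound}.

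In~\eqref{Green}, we may assume that $\psi$ is bounded, by truncation and dominated convergence. Test $-\Delta G=h$ with $\psi\,\chi(\cdot/R)$, where $\chi$ is a cut-off function equal to $1$ on the ball $B_1$ and supported in $B_2$. Using $\ird h=0$ and the homogeneity of $\nabla G_d$, we bound the term containing $\nabla\chi$ by a multiple of
\[
\frac1R\int_{B_{2R}}|\nabla G|\,dx\le\int_{\R^d}|h(y)|\,\nrm{\nabla G_d(\cdot-y/R)-\nabla G_d}{\rL^1(B_2)}\,dy\,.
\]
This tends to $0$ as $R\to\infty$, by dominated convergence. The last assertion is the case $\psi=G$.
\end{proof}

\section{Sharp coercivity of the quadratic forms}\label{Sec:Gap}

\subsection{A Hardy inequality}

\begin{lem}\label{Lem:Hardy}
Let $\Theta$, $w\in C^1(0,\infty)$ satisfy $\Theta'>0$, $w>0$ and $w'=-\Theta\,\sigma$ for some function $\sigma>0$. Assume that $\lim_{r\to r_0}\Theta(r)=0$ for some $r_0\in[0,\infty)$. Then, for every measurable $p\ge0$,
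\[
\int_0^\infty\Big(\int_{r_0}^rp\,\Theta'\,ds\Big)^2\,\sigma(r)\,dr\le\int_0^\infty p^2\,\Theta'\,w\,ds\,.
\]
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality, the integrand on the left is at most $|w'(r)|\,\big|\int_{r_0}^rp^2\,\Theta'\,ds\big|$. Exchange the two integrals. Since $w$ increases before $r_0$ and decreases after $r_0$, we have $\int_0^s|w'|\,dr\le w(s)$ if $s<r_0$, and $\int_s^\infty|w'|\,dr\le w(s)$ if $s>r_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Split}}\label{Sec:Split}

Let $d\nu:=r^{d-1}\,dr$. We first consider $u=v(r)\,Y(x/r)$, where $Y$ is a real spherical harmonic of degree $\ell$, normalized in $\rL^2(\mathbb S^{d-1})$. Put $\alpha:=\ell+d-2$ if $\ell\ge1$, and $\alpha:=0$ if $\ell=0$. For $g\in\rH^1_{\rm loc}(0,\infty)$, let
\[
e(g):=g'^2+\ell\,\alpha\,\frac{g^2}{r^2}\,,\qquad\D g:=g'+\alpha\,\frac gr\,,
\]
so that $e(g)$ is the integral of $|\nabla(g\,Y)|^2$ in the angular variable. Expanding the square gives
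\begin{equation}\label{D1}
(\D g)^2=e(g)+\alpha\,r^{1-d}\,\big(r^{d-2}\,g^2\big)'\,.
\end{equation}
If $\ell\ge1$, the Cauchy--Schwarz inequality in $\R^2$ gives
\begin{equation}\label{D2}
(\D g)^2\le\Big(1+\frac\alpha\ell\Big)\,e(g)\le d\,e(g)\,,
\end{equation}
and equality requires $g'=\ell\,g/r$.

\smallskip\noindent\emph{Step 1: the splitting.} Let $r_0:=0$ if $\ell\ge1$. If $\ell=0$, let $r_0$ be the zero of the increasing function $V'-(d-1)/r$. Define
\[
q:=\frac{\D v}{d\,\mu}\,,\qquad a(r):=\int_{r_0}^r\Big(\frac sr\Big)^\alpha\,q(s)\,\Delta V(s)\,ds\,,\qquad b:=v-a\,.
\]
Then $q\in\rL^2(\rho\,d\nu)$ and, by~\eqref{Key},
\[
\D a=q\,\Delta V\,,\qquad\D b=q\,\rho\,.
\]
We take $\psi=b\,Y$, so that the inequality to be proved is
\begin{equation}\label{Mode}
\irad{\rho\,a^2}+\irad{e(b)}\le\frac1\mu\irad{\rho\,e(v)}\,.
\end{equation}

\smallskip\noindent\emph{Step 2: degrees $\ell\ge1$.} Let $\Theta:=r^{d-1}\,V'$, so that $\Theta'=r^{d-1}\,\Delta V>0$. Since $\alpha\ge d-1$,
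\begin{equation}\label{aPoint}
|a(r)|\le r^{1-d}\int_0^r|q|\,\Theta'\,ds\,.
\end{equation}
Lemma~\ref{Lem:Hardy} with $w=\rho$, $\sigma=r^{1-d}\,\rho$ and $p=|q|$ therefore gives
\begin{equation}\label{aBound}
\irad{\rho\,a^2}\le\irad{\rho\,q^2\,\Delta V}\,.
\end{equation}
Next, we integrate~\eqref{D1} for $g=b$ on $(\varepsilon,R)$. The boundary term at $R$ is nonnegative, so
\[
\int_\varepsilon^Re(b)\,d\nu\le\irad{\rho^2\,q^2}+\alpha\,\varepsilon^{d-2}\,b(\varepsilon)^2\,.
\]
The last term tends to $0$ along a sequence $\varepsilon\to0$. Indeed, $\liminf_{r\to0}r^{d-2}\,v^2=0$ because $\int_0^1r^{d-3}\,v^2\,dr<\infty$, and $r^{d-2}\,a^2\le C\int_0^rq^2\,d\nu\to0$ by~\eqref{aPoint}. Hence $\irad{e(b)}\le\irad{\rho^2\,q^2}$. Adding~\eqref{aBound} and using~\eqref{Key} and~\eqref{D2}, we obtain
\[
\irad{\rho\,a^2}+\irad{e(b)}\le\irad{\rho\,q^2\,(\Delta V+\rho)}=\frac1{d\,\mu}\irad{\rho\,(\D v)^2}\le\frac1\mu\irad{\rho\,e(v)}\,.
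\]
This is~\eqref{Mode}. Equality forces $v=k\,r^\ell$ for some $k\in\R$, by~\eqref{D2}. If $k\ne0$ and $\ell\ge2$, then $q$ does not vanish and $\alpha>d-1$, so~\eqref{aPoint} and~\eqref{aBound} are strict. Thus equality is possible only if $u$ is linear.

\smallskip\noindent\emph{Step 3: degree $\ell=0$.} Let $\Theta:=V'-(d-1)/r$, so that $\Theta'\ge\Delta V/d$ by Lemma~\ref{Lem:V}. Lemma~\ref{Lem:Hardy} with $w=\sigma=r^{d-1}\,\rho$ and $p=|q|\,\Delta V/\Theta'$ gives $\irad{\rho\,a^2}\le d\irad{\rho\,q^2\,\Delta V}$. Here $e(b)=\rho^2\,q^2$, and therefore
\[
\irad{\rho\,a^2}+\irad{e(b)}\le\irad{\rho\,q^2\,(d\,\Delta V+\rho)}\le d^2\mu\irad{\rho\,q^2}=\frac1\mu\irad{\rho\,e(v)}\,.
\]
The second inequality is strict unless $q=0$ a.e., that is, unless $u$ is constant.

\smallskip\noindent\emph{Step 4: summation.} Expand a general $u\in\rH^1(\rho)$ as $\sum_jv_j\,Y_j$ in an orthonormal basis of spherical harmonics, and split each $v_j=a_j+b_j$ as above. Different harmonics are orthogonal for each of the three integrals in~\eqref{Split}. By~\eqref{Mode}, $\sum_ja_j\,Y_j$ converges in $\rL^2(\rho)$ and $\sum_j\nabla(b_j\,Y_j)$ converges in $\rL^2(\R^d)$. These are gradients on all of $\R^d$, because a point is removable for $\rH^1$ when $d\ge2$. Then $\psi:=\sum_jb_j\,Y_j$ satisfies~\eqref{Split}. If $u$ is not affine, at least one of the inequalities~\eqref{Mode} is strict.\qed

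\subsection{Proof of Theorem~\ref{Thm:Main}~(i)}

Let $f\in\cA\setminus\{0\}$ with $Q_2[f]<\infty$. Then $u=f+G\in\rH^1(\rho)$. With $\psi$ as in Proposition~\ref{Prop:Split}, Lemma~\ref{Lem:G} and the Cauchy--Schwarz inequality give
\begin{align*}
Q_1[f]=\ird{h\,u}&=\ird{\rho\,f\,(u-\psi)}+\ird{\nabla G\cdot\nabla\psi}\\
&\le Q_1[f]^{1/2}\,\Big(\ird{\rho\,(u-\psi)^2}+\ird{|\nabla\psi|^2}\Big)^{1/2}\le\Big(\frac{Q_1[f]\,Q_2[f]}\mu\Big)^{1/2}\,.
\end{align*}
Hence $Q_2[f]\ge\mu\,Q_1[f]$, and the inequality is strict unless $u$ is affine.

For $\xi\in\R^d$, consider the translation mode $f_\xi:=\xi\cdot\nabla V=-\xi\cdot\nabla\rho/\rho\in\cA$. Its potential is $-\xi\cdot\nabla c_\infty$, so $u_{f_\xi}=\mu\,\xi\cdot x$ by~\eqref{PB}. It achieves equality, since
\[
Q_1[f_\xi]=-\mu\ird{(\xi\cdot\nabla\rho)\,(\xi\cdot x)}=\mu\,M\,|\xi|^2\,,\qquad Q_2[f_\xi]=\mu^2\,M\,|\xi|^2\,.
\]
Conversely, if $u_f$ is affine, choose $\xi$ such that $u_g$ is constant for $g:=f-f_\xi$. Then $Q_1[g]=\ird{\rho\,g\,u_g}=0$, so $f=f_\xi$.\qed

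\section{The nonlinear equation and its large time behaviour}\label{Sec:Time}

In this section, $n=\rho\,(1+f)$ is a solution of~\eqref{PNP}, so that $h=n-\rho$ and $G=c-c_\infty$. Constants may depend on the solution but not on $t$. We use two classical results.
\begin{itemize}
\item \emph{The Lions--Magenes lemma}~\cite[Chapter~III, Lemma~1.2]{Temam}. Let $\mathcal V\subset\mathcal H$ be Hilbert spaces with dense and continuous embedding. If $g\in\rL^2(0,T;\mathcal V)$ and $\partial_tg\in\rL^2(0,T;\mathcal V')$, then $\nrm g{\mathcal H}^2$ is absolutely continuous, with derivative $2\,\langle\partial_tg,g\rangle$.
\item \emph{The Bakry--\'Emery and Holley--Stroock criteria}~\cite[Corollary~5.7.2 and Proposition~5.1.6]{BGL}. If $\nabla^2V\ge\delta\,\mathrm{Id}$, $|G|\le K$, and $\gamma$ is the multiple of $e^{-V-G}$ with the same mass as $n$, then
\begin{equation}\label{LSI}
\ird{n\,\Big|\nabla\log\frac n\gamma\Big|^2}\ge2\,\delta\,e^{-2K}\ird{n\,\log\frac n\gamma}\,.
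\end{equation}
\end{itemize}

\subsection{The energy estimate}

\begin{lem}\label{Lem:Energy}
For every $T>0$, $J/\sqrt\rho\in\rL^2((0,T)\times\R^d)$ and $t\mapsto Q_1[f(t)]$ is absolutely continuous on $[0,T]$. Moreover,
\[
\frac d{dt}Q_1[f]\le-2\,\big(1-C\,\nrm{\nabla G}{\rL^3}\big)\,Q_2[f]\qquad\mbox{for a.e. }t>0\,.
\]
\end{lem}
\begin{proof}
For $g\in C_c^\infty(\R^d)$, an integration by parts gives
\[
\ird{|\nabla(\sqrt\rho\,g)|^2}=\ird{\rho\,|\nabla g|^2}+\ird{\rho\,g^2\,\big(\tfrac12\,\Delta V-\tfrac14\,|\nabla V|^2\big)}\,.
\]
As $\Delta V\le d\,\mu$ and $C_c^\infty(\R^d)$ is dense in $\rH^1(\rho)$, multiplication by $\sqrt\rho$ is bounded from $\rH^1(\rho)$ to $\rH^1(\R^d)\subset\rL^6(\R^d)$. Also, $\nrm f{\rH^1(\rho)}^2\le2\,Q_2[f]+C\,Q_1[f]\le C'\,Q_2[f]$, by $\nabla f=\nabla u-\nabla G$ and Part~(i). By H\"older's inequality,
\begin{equation}\label{Cubic}
\nrm{\sqrt\rho\,f\,\nabla G}{\rL^2}\le C\,\nrm{\nabla G}{\rL^3}\,Q_2[f]^{1/2}\,.
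\end{equation}
By~\eqref{PB}, $J=\rho\,\nabla u+\rho\,f\,\nabla G$. The first assertion now follows from~\eqref{GBound} and~\eqref{Cubic}.

Let $\mathcal H$ be the space $\cA$ with the norm $Q_1^{1/2}$, which is equivalent to that of $\rL^2(\rho)$, and let $\mathcal V:=\cA\cap\rH^1(\rho)$. By Lemma~\ref{Lem:G}, $\langle f,g\rangle_{\mathcal H}=\ird{h\,u_g}$, and $g\mapsto u_g$ is bounded from $\mathcal V$ to $\rH^1(\rho)$. Testing $\partial_th=\nabla\cdot J$ with $u_g$ gives $\frac d{dt}\langle f,g\rangle_{\mathcal H}=-\ird{J\cdot\nabla u_g}$ for all $g\in\mathcal V$. The Lions--Magenes lemma yields
\[
\frac d{dt}Q_1[f]=-2\ird{J\cdot\nabla u}=-2\,Q_2[f]-2\ird{\rho\,f\,\nabla G\cdot\nabla u}\,,
\]
and we bound the last term by~\eqref{Cubic}.
\end{proof}

\subsection{Exponential decay of the electric field}

\begin{lem}\label{Lem:Field}
There are constants $C$, $\theta>0$ such that $\nrm{\nabla G(t)}{\rL^3}\le C\,e^{-\theta t}$ for all $t\ge0$.
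\end{lem}
\begin{proof}
\emph{Step 1: an $\rL^2$ bound.} Since $\sqrt\rho$ and its gradient are bounded, the previous proof shows that $n\in\rL^2(0,T;\rH^1(\R^d))$ and $J\in\rL^2((0,T)\times\R^d)$. By the Lions--Magenes lemma, $z:=\ird{n^2}$ satisfies, for a.e.~$t$,
\[
\frac{dz}{dt}=-2\ird{J\cdot\nabla n}\le-\ird{\nabla(n^2)\cdot\nabla(c+\phi)}=\ird{n^2\,(d\,\mu-n)}\le d\,\mu\,z-\frac{z^2}M\,.
\]
To justify the integration by parts, note that $n\in\rH^1(\R^d)\subset\rL^3(\R^d)$ and $n\,\nabla(c+\phi)=J-\nabla n\in\rL^2(\R^d)$, so that $n^2\,\nabla(c+\phi)$ and its divergence are integrable. The last step uses $z^2\le M\ird{n^3}$. It follows that $z(t)\le\max\{z(0),d\,\mu\,M\}$.

\smallskip\noindent\emph{Step 2: a bound on the potential.} By~\eqref{PB} and~\eqref{Green},
\[
y(t):=\mathcal F[n(t)]-\mathcal F[\rho]=\ird{n\,\log\frac n\rho}+\frac12\ird{|\nabla G|^2}\,.
\]
Both terms are finite and nonnegative, and $y$ is nonincreasing by~\eqref{FEI}. Young's inequality $|x|\,n\le n\,\log(n/\rho)+\rho\,e^{|x|}$ shows that the first moment of $n$ is bounded. By Step~1 and~\eqref{GBound}, there is a constant $K$ such that
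\[
\nrm{G(t)}{\rL^\infty}+\nrm{\nabla G(t)}{\rL^6}\le K\qquad\forall\,t\ge0\,.
\]

\smallskip\noindent\emph{Step 3: decay.} Let $\gamma:=\rho\,e^{-G}/Z$ with $Z:=M^{-1}\ird{\rho\,e^{-G}}$. By Jensen's inequality, $M\log Z\ge-\ird{\rho\,G}$. Hence
\[
\ird{n\,\log\frac n\gamma}=\ird{n\,\log\frac n\rho}+\ird{n\,G}+M\log Z\ge\ird{n\,\log\frac n\rho}+\ird{h\,G}\ge y\,.
\]
Inequality~\eqref{LSI} applies by Lemma~\ref{Lem:V} and Step~2, and its left-hand side is $\mathcal I[n]$. Thus $\mathcal I[n]\ge\kappa\,y$ with $\kappa:=2\,\delta\,e^{-2K}$. By~\eqref{FEI} and the monotonicity of $y$, we get $(1+\kappa)\,y(t+1)\le y(t)$, so $y$ decays exponentially. Finally, $\nrm{\nabla G}{\rL^3}^2\le\nrm{\nabla G}{\rL^2}\,\nrm{\nabla G}{\rL^6}\le K\sqrt{2\,y}$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}~(ii)}

By Lemmas~\ref{Lem:Energy} and~\ref{Lem:Field} and Part~(i), there is a time $t_0$ such that
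\[
\frac d{dt}Q_1[f]\le-2\,\mu\,\big(1-C\,e^{-\theta t}\big)\,Q_1[f]\qquad\mbox{for a.e. }t\ge t_0\,.
\]
The function $e^{-\theta t}$ is integrable on $(0,\infty)$, and $Q_1[f]$ is bounded on $[0,t_0]$. Gr\"onwall's lemma gives
\[
\ird{|n-\rho|^2\,\rho^{-1}}\le Q_1[f]\le C\,e^{-2\mu t}\qquad\forall\,t\ge0\,.
\]

To prove optimality, let $X(t):=e^{-\mu t}\,X_0$ with $X_0\neq0$, and $n(t,x):=\rho(x-X(t))$. By~\eqref{PB}, $J=\mu\,X\,n$, so $n$ satisfies~\eqref{PNP}. The functions $f=n/\rho-1$ and $\nabla f$ are $O(e^{C|x|})$ uniformly in $t$. Moreover,~\eqref{FEI} holds with equality, since $\mathcal F[n]=\mathcal F[\rho]+\frac12\,\mu\,M\,|X|^2$ and $\mathcal I[n]=\mu^2\,M\,|X|^2$. Thus $n$ is a solution, and
\[
M^2\,|X_0|^2\,e^{-2\mu t}=\Big|\ird{x\,(n-\rho)}\Big|^2\le\ird{|x|^2\,\rho}\ \ird{|n-\rho|^2\,\rho^{-1}}\,.
\]
This excludes any exponent larger than $2\,\mu$.\qed

\section{Concluding remarks}

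\begin{enumerate}[label=(\arabic*)]
\item The proof of Proposition~\ref{Prop:Split} uses only~\eqref{Key} and Lemma~\ref{Lem:V}, and it works in every dimension $d\ge2$.
\item The trial function has a geometric meaning. For $\ell\ge1$, an integration by parts gives
\[
d\,\mu\,b(r)=\rho(r)\,v(r)+\int_0^r\Big(\frac Rr\Big)^\alpha\,v(R)\,|\rho'(R)|\,dR\,.
\]
In other words, $\psi=\frac1{d\mu}\int_0^\infty E_Ru\;|\rho'(R)|\,dR$, where $E_Ru$ equals $u$ in $B_R$ and is its decaying harmonic extension outside. This matches the decomposition of $\rho$ into uniformly charged balls.
\item The other results of~\cite{Li}, on general potentials, on the second spectral gap and on well-posedness, are neither used nor reproved here.
\end{enumerate}

\end{document}
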